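\documentstyle[prb,preprint,aps]{revtex}
\begin{document}
\draft

\title{First-order phase separation and the absence of a superconducting
precursor in copper-oxygen models at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Phase separation driven by the copper-oxygen repulsion $V$ is analyzed at
small nonzero hopping, in the thermodynamic limit. For both the CuO chain and
the CuO$_2$ plane it is proved that the ground state separates at finite $V$,
and that no homogeneous phase interpolates between the coexisting ones. In a
strong-coupling regime of the chain the phase boundary is obtained
asymptotically exactly, and the transition is first order at every filling
$1<n<2$. The exponent $K_\rho$ determined from the Drude weight and the
finite-difference compressibility is shown to be below $0.9$ next to this
boundary, even at high doping.
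\end{abstract}

Whether a tendency to phase separation brings superconductivity with it is an
old question in the theory of doped insulators.\cite{ekl,dagotto} In one
dimension it takes a quantitative form. Pair correlations dominate in a
Luttinger liquid when $K_\rho>1$, where\cite{schulz}
\begin{equation}
K_\rho^2=\pi\kappa D/4 ,
\label{krho}
\end{equation}
$\kappa$ is the compressibility, and $D$ is the Drude weight. If $\kappa$
diverges at the phase boundary while $D$ stays finite, as in the $t$-$J$
chain,\cite{ogata} a superconducting regime is unavoidable. A first-order
transition can pre-empt it. Sandvik and Sudb{\o} found evidence for this in
simulations of CuO chains with up to 32 cells.\cite{ss} They reported a level
crossing with $K_\rho\approx0.8$ at filling $n=1.25$, but a smooth transition
preceded by $K_\rho>1$ at $n=1.75$. Diagonalization of short chains gives a
similar picture.\cite{vbg} In the one-band extended Hubbard chain, phase
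separation is solvable at $V=\infty$,\cite{penc} and simulations at finite $V$
indicate that it pre-empts pairing.\cite{clay} For the CuO$_2$ plane it has
been obtained in a $1/N$ expansion.\cite{grilli}

We know of no proof for the copper-oxygen models at finite $V$ and nonzero
hopping. Quantum Pirogov-Sinai theory\cite{qps,dffr} needs finitely many
classical ground states, a condition that the spins violate. Its extension to
degenerate spins is restricted to intermediate temperatures.\cite{fru} The
Peierls argument of Yin and Lucas allows gapless phases, but concerns phases
related by a symmetry.\cite{yin}

Here we prove phase separation in the chain and in the plane, by variational
arguments that need neither a gap nor a symmetry between the phases. We then
solve for the phase boundary of the chain in a strong-coupling regime and bound
the right side of Eq.~(\ref{krho}) next to it. In this regime the behavior that
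Ref.~\onlinecite{ss} found near half-filling holds at all fillings.

In the hole representation the Hamiltonian is
\begin{equation}
H=-t\sum_{\langle ij\rangle\sigma}(c^+_{i\sigma}c_{j\sigma}+{\rm H.c.})
+\sum_i(\Delta_in_i+U_in_{i\uparrow}n_{i\downarrow})
+V\sum_{\langle ij\rangle}n_in_j .
\end{equation}
The Cu sites form a chain ($z=2$) or a square lattice ($z=4$) and have
$\Delta_i=0$, $U_i=U_d$. Each Cu-Cu {\it link} carries an O site, with
$\Delta_i=\Delta>0$ and $U_i=U_p\ge0$, and consists of two Cu-O {\it bonds}
$\langle ij\rangle$. We take $t>0$ and $V\ge0$.

A ground state at filling $n$ is a translation-invariant state of the infinite
lattice with $n$ holes per cell and the least energy per cell, $e(n)$. It
minimizes $H-\mu N$ per cell, where $\mu$ is a slope of the convex function $e$
at $n$. It is a mixture of ergodic minimizers at that $\mu$,\cite{br} which we
call {\it phases}. Phase separation means that phases of different densities
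occur, and $e$ is then linear between these densities. Let $s_r=1$ if the Cu
site $r$ is empty and $s_r=0$ otherwise, and let $m=\langle s_r\rangle$.

The threshold $V_0$ and the density $n_O$ of the dense phase at $t=0$ are
\begin{equation}
\begin{array}{lll}
V_0=(\Delta+U_p)/2,\quad & n_O=2\quad & \mbox{(chain)},\\
V_0=(\Delta+2U_p)/6, & n_O=4 & \mbox{(plane, $U_p<\Delta$)},\\
V_0=\Delta/2, & n_O=2 & \mbox{(plane, $U_p>\Delta$)}.
\end{array}
\label{cases}
\end{equation}
We write $\mu_0=\Delta+2V_0$ and $v=V-V_0$. A point with $t=0$ and
$U_d\ge\mu_0$ is called {\it admissible} if $v>0$. In the first two cases of
Eq.~(\ref{cases}) it is also admissible if $v=0$ and $U_p>0$. Our first two
results hold for both lattices.

(i) {\it Fix $1<n<2$ and $0<a\le1/4$. For all $(t,U_d,V)$ close enough to an
admissible point, every phase is either a copper phase, with $m\le a$, or an
oxygen phase, with $m\ge1-a$. In the chain an oxygen phase has density exactly
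2.}

(ii) {\it Let $U_d>\mu_0$, $V>V_0$, and $t$ be small enough. The chain then
separates, for all $1<n<2$, into phases of densities exactly 1 and 2. The plane
separates into phases whose densities tend to 1 and $n_O$ as $t\to0$. For
$V<V_0$ and fixed $1<n<2$, every phase has $m=O(t)$.}

When $V=V_0$ is admissible, (i) covers a whole neighborhood of the threshold.
The oxygen phase therefore cannot evolve continuously out of the copper phase.

The transition can be located precisely in the chain when the two kinds of
double occupancy have nearly the same energy,
\begin{equation}
U_d=2\Delta+U_p+ut^2,\qquad u>0,\quad V>V_0 .
\label{regime}
\end{equation}
We hold $\Delta,U_p,V,u$ fixed as $t\to0$, put $x=n-1$, and define
\begin{equation}
\tau=\frac1{2v},\qquad
\lambda=\frac{2V}{V+2v}-\frac{2vV}{(\Delta+V)(\Delta+2V)} .
\label{lambda}
\end{equation}
Since $0<v<V$, the two fractions in $\lambda$ lie in $(2/3,2)$ and $(0,1)$.
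Thus $-1/3<\lambda<2$, and $\lambda<1$ whenever $V\ge\Delta+U_p$. Let $f(x)$ be
the ground state energy per site, at density $x$, of the spinless fermion (XXZ)
chain
\begin{equation}
H_\lambda=-\sum_r\bigl[b^+_rb_{r+1}+b^+_{r+1}b_r
+\lambda(\nu_r-\nu_{r+1})^2\bigr],\qquad \nu_r=b_r^+b_r .
\end{equation}
For $\lambda>-1$ the Bethe ansatz gives a strictly convex $f$, with
$f(x)=f(1-x)$, $f(0)=0$, and $f'(0)=-2(1+\lambda)$.\cite{yang,kbi} Hence
$G(x)=-f(x)-(1-x)f'(x)$ decreases strictly from $2(1+\lambda)$ to 0. Define
$x_*$ by
\begin{equation}
G(x_*)=2u(V-V_0) ,
\label{boundary}
\end{equation}
with $x_*=0$ if the right side exceeds $G(0)$. (For $\lambda>1$, $G$ jumps at
$x=1/2$, and values inside the jump give $x_*=1/2$.)

(iii) {\it In the regime (\ref{regime}), let $t$ be small enough. If $0<x<x_*$
there is no oxygen phase, and the density of every phase tends to $n$ as
$t\to0$. If $x_*<x<1$, every ground state separates into an oxygen phase of
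density 2 and copper phases whose densities tend to $1+x_*$.}

(iv) {\it Suppose also that $\lambda<1$. Take any step $0<\delta n\le0.05$ with
$0<x\pm\delta n<x_*$, and set
$\kappa^{-1}=[e(n+\delta n)+e(n-\delta n)-2e(n)]/\delta n^2$. For all small
enough $t$, Eq.~(\ref{krho}) gives $K_\rho<0.9$.}

By Eq.~(\ref{boundary}), $x_*\to1$ as $V\to V_0$, and $x_*=0$ for large $V$.
Raising $V$ thus produces the transition at every filling. For small enough $u$
it occurs at $V>\Delta+U_p$, where (iv) applies.

The proofs start from the familiar atomic-limit mechanism,\cite{dagotto,ss}
written as a sum of nonnegative terms. At $t=0$ the operator $H-\mu_0N$, plus
$\mu_0$ per cell, equals
\begin{equation}
\Phi=(U_d-\mu_0)\sum_{\rm Cu}n_{r\uparrow}n_{r\downarrow}
+\sum_{\rm bonds}\phi(d,p),
\end{equation}
where $d$ and $p$ are the Cu and O occupations on the bond, and
\begin{eqnarray}
\phi(d,p)&=&[v+(d-1)V]\,p+U_p\delta_{p,2}/2\qquad(d=1,2),\nonumber\\
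\phi(0,p)&=&\mu_0/z-V_0p+U_p\delta_{p,2}/2 .
\end{eqnarray}
In the three cases of Eq.~(\ref{cases}), the pair $[\phi(0,1),\phi(0,2)]$ is
$[\Delta/2,0]$, $[(\Delta-U_p)/6,0]$, and $[0,(U_p-\Delta)/2]$. At an
admissible point all terms of $\Phi$ are therefore nonnegative. We call a
positive term a {\it defect} and denote the smallest defect energy by $\Gamma$.
A link with unequal $s$ at its ends is a {\it wall}. Every wall contains a
defect. On any other link the O occupation can be chosen so that both bonds
have $\phi=0$, namely $p=0$ if $s=0$ and $p=2n_O/z$ if $s=1$.

Now let $t$ and the deviations of $U_d$ and $V$ from the admissible point be at
most $\epsilon$, with $\Phi$ kept at its reference value. Constants $C$ depend
only on that point and on $n$. Defect-free states exist at densities 1 and
$n_O$, so $e(n')=\mu_0(n'-1)+O(\epsilon)$ for $1\le n'\le2$. Convexity gives
$|\mu-\mu_0|\le C\epsilon$. Up to a constant, $H-\mu N$ is then
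\begin{equation}
\Omega=\Phi+W ,
\end{equation}
where $W$ is a sum of link terms of norm at most $C\epsilon$. Its minimal
energy per cell, $g$, obeys $|g|\le C\epsilon$, and every phase has defect
density at most $C\epsilon$. For a finite set $\Lambda$ of Cu sites,
$\Omega_\Lambda$ denotes the terms on these sites and on the links joining
them. All states joined together below are even in the fermion operators, so
their products are well defined.

Consider first the chain. The lowest eigenvalue $E_\ell$ of $\Omega_\Lambda$ on
a segment of $\ell$ Cu sites satisfies
\begin{equation}
|E_\ell-\ell g|\le C\epsilon\qquad\mbox{for all }\ell .
\label{segment}
\end{equation}
The upper bound follows by restricting a phase to the segment, since the one
omitted link has energy at least $-C\epsilon$. For the lower bound, measure $s$
at both ends of a ground state of the segment and keep the outcome of lowest
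energy. This costs at most $Ct$. Tile the line alternately with this state and
its mirror image. Adjoining ends have equal $s$ and can be linked without a
defect. The resulting periodic state shows that $\ell g\le E_\ell+C\epsilon$.

If a state has with certainty a defect on a given link or on its end sites, we
can apply Eq.~(\ref{segment}) to the segments on either side and obtain
\begin{equation}
\langle\Omega_\Lambda\rangle\ge\ell g+\Gamma-C\epsilon .
\label{pinned}
\end{equation}
We need this bound also for a wall whose position fluctuates. Measuring its
position directly would cost an energy of order $t\ell$, so we locate it
gradually with the IMS localization formula.\cite{ims} Let
$\chi=(\chi_1,\chi_2,\ldots)$ be real functions of the occupation configuration
$c$, with $|\chi|=1$ on the support of a density matrix $\varrho$. Then
\begin{equation}
\sum_i\langle\chi_i\Omega_\Lambda\chi_i\rangle-\langle\Omega_\Lambda\rangle
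=-\frac12\sum_{c,c'}\varrho_{c'c}(\Omega_\Lambda)_{cc'}|\chi(c)-\chi(c')|^2 .
\label{ims}
\end{equation}
If at most $M$ hops out of any configuration change $\chi$, each by at most
$\delta\chi$, the right side is bounded in modulus by $Mt(\delta\chi)^2/2$.

The argument applies to any labels $s'_r(c)\in\{0,1\}$ with two properties,
both of which $s_r$ has. A hop may change the label only on the Cu site that it
involves. Unequal neighboring labels must imply a defect on their link or its
end sites. Put $a_j=a(1-2^{-j/4})$, and call a window of $2^j$ consecutive Cu
sites {\it mixed} if its mean label lies in $[a_j,1-a_j]$. Let $B_j$ be the
infimum of $\langle\Omega_\Lambda\rangle-\ell g$ over windows of length $2^j$
and states in which that window is certainly mixed. Equation (\ref{pinned})
gives $B_1\ge\Gamma-C\epsilon$.

A mixed window of length $2^{j+1}$ has a left, a central, and a right subwindow
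of length $2^j$. At least one of their means $y_1,y_2,y_3$ lies in
$[a_{j+1},1-a_{j+1}]$. Indeed, consecutive means differ by at most $1/2$, which
is less than the length of this interval. If all three were outside it they
would be on the same side, and so would the overall mean $(y_1+y_3)/2$.

Let $\theta_j$ be 1 on this interval, 0 outside $[a_j,1-a_j]$, and linear in
between. Its slope is at most $C2^{j/4}/a$. In Eq.~(\ref{ims}) choose
\[
\chi_i=\theta_j(y_i)\Big/
\max\Bigl\{1,\Bigl[\sum_k\theta_j(y_k)^2\Bigr]^{1/2}\Bigr\} .
\]
Subwindow $i$ is mixed wherever $\chi_i\ne0$. Moreover $M\le8\cdot2^j$ and
$\delta\chi\le C2^{-3j/4}/a$, so $B_{j+1}\ge B_j-Ct2^{-j/2}/a^2$. These losses
are summable, and for small $\epsilon$
\begin{equation}
B_j\ge\Gamma-C\epsilon/a^2\ge\Gamma/2\qquad\mbox{for all }j .
\label{barrier}
\end{equation}
An energy barrier independent of the size thus separates the two kinds of
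states.

Now restrict a phase to a segment with $\ell=2^J$, and let $y$ be the mean
label. Use $\chi_1=\sin[\pi\theta_J(y)/2]$ and $\chi_2=\cos[\pi\theta_J(y)/2]$
in Eq.~(\ref{ims}). Since $\langle\Omega_\Lambda\rangle\le\ell g+C\epsilon$,
Eqs.~(\ref{segment}) and (\ref{barrier}) give
$\Gamma\langle\chi_1^2\rangle\le C\epsilon+o(1)$ as $J\to\infty$. For small
$\epsilon$, $y$ therefore cannot converge in probability to a number in
$(a,1-a)$. With $s'=s$ it converges to $m$ by ergodicity, which proves the
dichotomy in (i) for the chain.

Another choice of labels fixes the densities. Suppose an oxygen phase had
density $2+\delta$ with $\delta\ne0$. Let $h_r$ be the number of holes in the
segment strictly to the left of Cu site $r$, minus $2r$. Set $s'_r=1$ if site
$r$ is empty and $h_r/\delta\ge\ell/2$, and $s'_r=0$ otherwise. Only a hop
involving $r$ can change this label. Unequal neighboring labels require a wall,
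or else $p\ne2$ between two empty Cu sites, and hence a defect. By ergodicity
$h_r/r\to\delta$, so $y\to m/2\in(a,1-a)$, which is impossible.

If $U_d>\mu_0$ and $v>0$, the same reasoning applies to a copper phase. A
singly occupied Cu site can then be continued without a defect only by an empty
O site and another singly occupied Cu site. Replacing ``empty'' by ``singly
occupied'' and $2r$ by $r$ shows that its density is exactly 1.

In the plane the domains have arbitrary shapes, and Eq.~(\ref{segment}) needs a
substitute. Suppose some phase has $a<m<1-a$, and fix a small $\delta<a$. The
minimal energy $g(m')$ of translation-invariant states with
$\langle s_r\rangle=m'$ is convex in $m'$ and smallest at $m$. Hence there is a
field $h\ge0$ for which $\Omega+h\sum s_r$ has a translation-invariant
minimizer with $\langle s_r\rangle=\delta$. Its energy per cell is at least
$g+h\delta$. No local change can lower its energy, since the change could be
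repeated periodically.

Let $\partial\Lambda$ be the set of links with exactly one end in $\Lambda$.
Take any state on $\Lambda$ and its internal links that has $s=0$ at the inner
ends of $\partial\Lambda$. Insert it into this minimizer, leaving the O sites
of $\partial\Lambda$ empty. A boundary link then has a defect only if its outer
Cu site is empty, which has probability $\delta$. The terms that were replaced
had total energy at least $(g+h\delta)|\Lambda|-C\epsilon|\partial\Lambda|$.
The inserted state must therefore obey
\begin{equation}
\langle\Omega_\Lambda\rangle\ge g|\Lambda|
+h\Bigl(\delta|\Lambda|-\sum_{r\in\Lambda}\langle s_r\rangle\Bigr)
-C(\delta+\epsilon)|\partial\Lambda| .
\label{insert}
\end{equation}
Each link violating the boundary condition adds an error of at most $C$. The
same inequality holds with $1-s$ in place of $s$ and another field $h'\ge0$, as
one sees by putting $2n_O/z$ holes on each boundary O site.

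Draw the walls on the dual lattice and call their connected components
contours. Let $P_b$ be the mean number of walls per cell that belong to
contours of diameter at least $b$ in the maximum norm. Infinite contours are
included. Erase all smaller contours by flipping $s$ in their interiors
(defined modulo 2), and call the result $s^{(b)}$. It is a local function of
$s$, with three properties.

(a) At both ends of a remaining wall, $s^{(b)}=s$. A contour enclosing such a
site would enclose the whole remaining contour, and so could not have a smaller
diameter.

(b) The probability $q_b$ that $s_r^{(b)}\ne s_r$ is at most $\sum_{k<b}P_k$. A
contour of diameter $k$ has at least $k$ walls and encloses at most $k^2$
sites, so $q_b\le\sum_{k<b}k(P_k-P_{k+1})$.

(c) If flipping one $s_r$ changes $s^{(2b+1)}$ anywhere, a contour of diameter
at least $b$ touches the unit dual square around $r$ both before and after the
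flip. To see this, note that the flip does not alter the union of that square
with the contours touching it. If the claim failed, this union would have
diameter below $2b+1$. The remaining contours would then be unchanged, and so
would $s^{(2b+1)}$.

Measure $s^{(2b+1)}$ throughout a box of $L^2$ cells. This affects only the
hopping terms. By (c), the part removed from each of them acts between
configurations whose total probability is at most $CP_b$. The mean energy of
the box after the measurement is thus at most $(g+CtP_b)L^2+O(L)$.

Each outcome divides the box into sets $\Lambda_0$ and $\Lambda_1$, according
to the value of $s^{(2b+1)}$. Every link between them costs at least
$\Gamma-C\epsilon$. By (a), the two versions of Eq.~(\ref{insert}) apply to
these sets, with an error $O(L)$ from the edge of the box. On average each set
has at least $(a-q_{2b+1})L^2$ sites, of which at most $q_{2b+1}L^2$ have the
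opposite value of $s$. If $q_{2b+1}\le a\delta/2$, both field terms are
therefore nonnegative on average. Letting $L\to\infty$ gives
\begin{equation}
[\Gamma-C(\delta+\epsilon)]\,P_{2b+1}\le CtP_b .
\end{equation}
Fix $\delta$ so that the bracket exceeds $\Gamma/2$ for small $\epsilon$. Then
$P_{2b+1}\le\zeta P_b$ with $\zeta=C\epsilon$, and the bound on the defect
density gives $P_1\le\zeta$.

Put $b_j=2^{j+1}-1$ and assume $P_{b_i}\le\zeta^{i+1}$ for $i\le j$. By (b),
$q_{b_{j+1}}\le\sum_{i\le j}(2\zeta)^{i+1}\le4\zeta$, which is below
$a\delta/2$ for small $\epsilon$. The induction thus continues for all $j$, and
$P_b\to0$. For any two sites it follows that
\begin{equation}
\langle(s_r-s_{r'})^2\rangle\le
\limsup_{j\to\infty}\,\bigl(2q_{b_j}+|r-r'|_1P_{b_j}\bigr)\le8\zeta .
\end{equation}
By ergodicity the left side, averaged over $r'$, tends to $2m(1-m)>a$. This is
a contradiction for small $\epsilon$, and (i) is proved.

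For (ii), let $U_d>\mu_0$ and $v>0$. The defect density is $O(t)$, so copper
and oxygen phases have densities $1+O(a+t)$ and $n_O+O(a+t)$, with $a$
arbitrarily small. In the chain the values are exactly 1 and 2. A ground state
at $n=3/2$ must contain both kinds. Thus $e$ is linear between their densities,
and all fillings in between share the same $\mu$ and the same phases. For
$V<V_0$, construct $\Phi$ with $V$ and $\Delta+2V$ in place of $V_0$ and
$\mu_0$. Then $\Phi\ge0$, $\phi(1,0)=\phi(1,1)=0$, and $\phi(0,p)>0$ for all
$p$. The defect density is again $O(t)$, and hence so is $m$.

We turn to the regime (\ref{regime}), whose reference point has $U_d=\mu_0$. A
defect-free chain is of one of two types. In type A all O sites are empty and
every Cu site holds one or two holes. In type B the Cu sites are empty and the
O sites full. We remove the leading hopping terms by a local Schrieffer-Wolff
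transformation.\cite{dffr}

Resolve each hop according to the occupations of its two sites and their two
neighbors. The kinetic energy becomes $T_1+T'$, with
$T_1=\sum_k(T_k+T_k^+)$. Here $T_k$ starts from a defect-free pattern and
raises $\Phi$ by a definite amount $\omega_k\ge\Gamma$. The terms of $T'$ have
a defect both before and after the hop, so $\pm T'\le Ct\Phi$. With
$S=\sum_k(T_k-T_k^+)/\omega_k$ one has $[S,\Phi]=-T_1$. On $L$ cells,
\begin{eqnarray}
&&e^S[H-\mu_0(N-L)]e^{-S}=\Phi+T'+H_2+H_3,\label{sw}\\
&&H_2=\frac12[S,T_1]+[S,T']+ut^2\sum_{\rm Cu}n_{r\uparrow}n_{r\downarrow}.
\nonumber
\end{eqnarray}
The $j$-fold commutator with $S$ is a sum of local terms with norm at most
$j!(Ct)^j$ per cell. The series therefore converges for small $t$, uniformly in
$L$, and $H_3$ is $O(t^3)$ per cell. The transformation preserves the density
and changes $m$ by $O(t)$.

In a defect-free state $[S,T']$ has zero expectation, and $\frac12[S,T_1]$ is
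the ordinary second-order Hamiltonian. For type A, a hole visits an O site and
returns to a Cu site. In units of $t^2$, the diagonal energies of a link with
Cu occupations $11$, $12$, and $22$ are
\begin{equation}
w_{11}=-\frac2{\Delta+V},\quad
w_{12}=-\frac1v-\frac1{\Delta+2V},\quad
w_{22}=-\frac4{V+2v}.
\end{equation}
The only off-diagonal process moves a double occupancy onto a singly occupied
neighbor, with amplitude $\tau$. It preserves the order of the spins, so the
double occupancies behave as spinless fermions.\cite{shiba} Since
$w_{11}+w_{22}-2w_{12}=2\tau\lambda$, their Hamiltonian is $\tau H_\lambda$
plus terms linear in their number. The minimal type A energy at doping $y$ is
thus $(1-y)w_{11}+yw_{22}+uy+\tau f(y)$. Type B has four virtual hops per cell,
each of energy $V+2v$, and hence energy $w_{22}$.

These expressions control the infinite chain. Take translation-invariant states
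in which $H-\mu_0(N-L)$ is at most $Ct^2$ per cell. By Eq.~(\ref{sw}) their
transforms have defect density $O(t^2)$. Any weak limit as $t\to0$ is then a
mixture of types A and B. Because $\Phi+T'\ge0$, its second-order energy is at
most the limit of the original energies divided by $t^2$. Conversely, any such
mixture, transformed back, is a trial state with error $O(t^3)$. If its type A
part has doping $y$, that part has weight $(1-x)/(1-y)$. Therefore
\begin{equation}
\lim_{t\to0}\frac{e(n)-\mu_0x}{t^2}=(1-x)w_{11}+xw_{22}
+(1-x)\min_{0\le y\le x}\frac{uy+\tau f(y)}{1-y}.
\label{energy}
\end{equation}
This has the form of the tangent construction of Penc and Mila at
$V=\infty$.\cite{penc} The last fraction has derivative
$[u-\tau G(y)]/(1-y)^2$, so its unique minimum is at $y=\min(x,x_*)$.

Slopes of convergent convex functions accumulate only at slopes of the limit.
Hence $\mu=\mu_0+O(t^2)$, and the preceding argument applies to each phase
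separately. Every limit of phases lies on a supporting line of
Eq.~(\ref{energy}) at $x$. For $x<x_*$ this line touches only type A at $y=x$.
For $x>x_*$ it touches type A at $y=x_*$ and type B. By (i), with $a$
arbitrarily small, a limit of phases is purely of one type. Both types are then
needed to make up the filling $n$, which proves (iii).

To prove (iv) we first bound $D$. On a ring of $L$ cells give each rightward
hop a phase $\vartheta/2$, and let $E(\vartheta)$ be the ground state energy.
We take $D$ to be the upper limit of
$\pi[E(\vartheta)+E(-\vartheta)-2E(0)]/L\vartheta^2$ as $\vartheta\to0$ and
then $L\to\infty$. Put the same phases into $S$, and use the transformed ground
state at $\vartheta=0$ as a trial state. This bounds $D/\pi$ by the expectation
per cell of the second $\vartheta$ derivative of Eq.~(\ref{sw}).

The contribution of $T'$ is $O(t^3)$, because the defect density is $O(t^2)$.
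That of $H_3$ is also $O(t^3)$, because two derivatives multiply the bound on
the $j$th commutator by at most $(j+1)^2$. For $x<x_*$ the limit state is of
type A, and $H_2$ contributes minus the effective kinetic energy. This is at
most its free-fermion value, $(2/\pi)t^2\tau\sin\pi x$. Hence
\begin{equation}
D\le2t^2\tau\sin\pi x+o(t^2).
\label{drude}
\end{equation}
We show next that
\begin{equation}
f''(x)\ge\frac{5\pi}8\sin\pi x\qquad(-1/3<\lambda<1).
\label{stiff}
\end{equation}
For $\delta n\le0.05$, Eqs.~(\ref{energy}) and (\ref{stiff}) give
$\kappa^{-1}\ge0.99\,t^2\tau(5\pi/8)\sin\pi x+o(t^2)$. Thus
$\pi\kappa D/4\le0.8/0.99+o(1)<0.81$, which is (iv).

By symmetry it suffices to prove Eq.~(\ref{stiff}) for $x<1/2$. We use the
following standard Bethe ansatz results.\cite{yang,kbi} Write
$\lambda=\cos\gamma$ and
$k_\gamma(\alpha)=\sin\gamma/[\pi(\cosh2\alpha-\cos\gamma)]$. Let $\rho$,
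$\eta$, and $Z$ be the solutions $F$ of
\begin{equation}
F(\alpha)+\int_{-Q}^Qk_{2\gamma}(\alpha-\beta)F(\beta)\,d\beta=F_0(\alpha)
\label{inner}
\end{equation}
for $F_0=k_\gamma$, $-\sin\gamma\,k_\gamma'$, and 1, respectively. Then
\begin{equation}
x=\int_{-Q}^Q\rho\,d\alpha,\qquad v_c=\frac{\eta(Q)}{\rho(Q)},\qquad
f''(x)=\frac{\pi v_c}{Z(Q)^2},
\end{equation}
and $Z(Q)^2\to K_0=\pi/[2(\pi-\gamma)]$ as $Q\to\infty$. Fourier
transformation turns Eq.~(\ref{inner}) into
\begin{equation}
F(\alpha)=F_\infty(\alpha)
+(1-K_0)\int_{|\beta|>Q}R(\alpha-\beta)F(\beta)\,d\beta .
\label{outer}
\end{equation}
Here $\rho_\infty=1/[2\gamma\cosh(\pi\alpha/\gamma)]$ and
$\eta_\infty=v_\infty\tanh(\pi\alpha/\gamma)\rho_\infty$, with
$v_\infty=\pi\sin\gamma/\gamma$. The transform of $(1-K_0)R$ is
\[
\frac{\sinh[(\pi-2\gamma)\omega/2]}
{2\sinh[(\pi-\gamma)\omega/2]\cosh(\gamma\omega/2)} .
\]
Since $\gamma<2\pi/3$, $R$ is the convolution of $2\rho_\infty$ with an even
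probability density that decreases with $|\alpha|$. So $R$ is itself such a
density, and $R\le1/\gamma$. Note that an even decreasing kernel preserves
positivity on $\alpha>0$ when it acts on odd functions such as $\eta$. We put
$\xi=\min(1,4Q/\gamma)$, so that $\tanh(\pi Q/\gamma)\ge0.655\,\xi$ by
concavity.

For $\lambda\ge0$ we have $0\le1-K_0<1/2$ and $v_\infty\ge2$. Iterating
Eq.~(\ref{outer}) gives $\rho>0$, $\rho(Q)\le2\rho_\infty(Q)$, and
$\eta(Q)\ge\eta_\infty(Q)$. The kernel $k_{2\gamma}$ is nonnegative with
integral below 1, so Eq.~(\ref{inner}) gives $0<Z\le1$ and
$\rho\le k_\gamma(0)\le2/(\pi\gamma)$. Hence $v_c/Z(Q)^2\ge0.655\,\xi$.

For $-1/3<\lambda<0$ we have $1<K_0<1.277$ and $v_\infty>1.55$. Now
$-k_{2\gamma}$ is positive and decreasing, with integral below 1. Iterating
Eq.~(\ref{inner}) gives $\rho>0$, and $\eta\ge0$ for $\alpha>0$. After the
interval is shifted to $[-2Q,0]$, each term of the series for $Z(Q)$ is seen to
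increase with $Q$, so $Z(Q)^2\le K_0$. Equation (\ref{outer}) gives
$\rho\le\rho_\infty<2/(\pi\gamma)$, and
$\eta\le\eta_\infty\le v_\infty\rho_\infty(Q)$ for $\alpha\ge Q$. Using it once
more,
\[
\frac{\eta(Q)}{v_\infty\rho_\infty(Q)}\ge\tanh\frac{\pi Q}\gamma
-(K_0-1)\int_0^{2Q}R\,d\alpha\ge(0.655-0.1385)\,\xi .
\]
Hence $v_c/Z(Q)^2\ge0.626\,\xi$. In both cases the bound on $\rho$ gives
$\pi x\le4Q/\gamma$, so $\sin\pi x\le\xi$. This proves Eq.~(\ref{stiff}).

The number 0.9 is only an upper bound. The limiting chain $H_\lambda$ has Drude
weight $v_cZ(Q)^2$,\cite{kbi} so its exponent is $K_\rho=Z(Q)^2/2$. For
$\lambda<1$ this is below $\pi/[4\arccos(1/3)]\approx0.64$ at every filling.
Note also that the volume fraction of the oxygen phase tends to
$(x-x_*)/(1-x_*)$ and grows continuously from zero at the boundary. In this
limit the first-order character appears in the difference between the
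coexisting phases, and not as a jump of local averages at fixed filling like
that seen in finite rings.\cite{ss}

These results have definite limits. We have not estimated how small $t$ must
be. The parameters of Ref.~\onlinecite{ss} belong to the family (\ref{regime}),
with $\Delta=2$, $U_p=0$, and $u=2$, but $t=1$ is not small, and the
superconducting regime reported there at $n=1.75$ is not contradicted. In (iv)
the step $\delta n$ may be arbitrarily small, but it is fixed before $t$ is
chosen. To infer the decay of correlations from Eq.~(\ref{krho}) one relies on
Luttinger liquid theory, as the numerical studies do. We make no claim about
pairing in the plane.

To summarize, a finite copper-oxygen repulsion separates the ground state into
copper and oxygen phases in both one and two dimensions, and homogeneous phases
of intermediate copper occupation are excluded. In the regime (\ref{regime})
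the boundary for the chain is given by Eq.~(\ref{boundary}). The copper phase
reaches it with finite compressibility, and for $V\ge\Delta+U_p$ with
$K_\rho<1$ in the sense of (iv). Phase separation without a superconducting
precursor thus occurs over the whole range $1<n<2$.

\end{document}
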